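\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

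\begin{abstract}
We give a short proof of the quadratic Chabauty theorem of Balakrishnan and Dogra, including its assertion about the depth two Chabauty--Kim set. The proof rests on one section of a family of generalised Jacobians, and on a formula for the derivative of the local height at $p$ in terms of single integrals.
\end{abstract}

\title{Quadratic Chabauty and generalised Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G05, 11G50; Secondary 14G40}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth projective geometrically integral curve of genus $g>1$ over a number field $K$, with Jacobian $J$ of Mordell--Weil rank $r$. The set $X(K)$ is finite by Faltings' theorem \cite{Fal}, and one would like to locate it. When $r<g$, the method of Chabauty and Coleman \cite{Cha,Col} places it among the zeros of an abelian integral on $X(K_\fp)$. Kim \cite{Kim05,Kim09} extended this method by defining sets
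\[
X(K_\fp)\supset X(K_\fp)_1\supset X(K_\fp)_2\supset\cdots\supset X(K)
\]
in terms of the unipotent fundamental group. Following work of Balakrishnan, Besser and M\"uller on integral points \cite{BBM}, Balakrishnan and Dogra \cite{BD} showed that when $r=g$ and the Picard number $\rho(J)$ exceeds one, $X(K_\fp)_2$ satisfies an equation involving $p$-adic heights which has finitely many solutions. In this paper, we give a simpler proof of their theorem.

We work in the setting of \cite{BD}. The field $K$ is $\Q$ or imaginary quadratic, and $b\in X(K)$. The prime $p$ splits in $K$, the curve has good reduction above $p$, and $\fp\mid p$, so that $K_\fp=\Q_p$. The local heights $h_v$ are taken with respect to an isotropic splitting of the Hodge filtration and a nonzero continuous character $\chi:\mathbb{A}_K^\times/K^\times\to\Q_p$. If $p\cO_K=\fp\overline{\fp}$, we require $\chi$ to vanish on $\cO_{\overline{\fp}}^\times$.

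Let $Z$ be a divisor on $X\times X$ whose support $|Z|$ does not contain $(b,b)$, and such that
\begin{itemize}
\item[(Z1)] $Z.(\Delta-b\times X-X\times b)=0$, where $\Delta$ is the diagonal;
\item[(Z2)] the K\"unneth component of $Z$ in $H^1_{\text{\'et}}(\overline{X},\Q_p)^{\otimes 2}$ has nonzero image in $\wedge^2H^1_{\text{\'et}}(\overline{X},\Q_p)$.
\end{itemize}
Such a divisor exists when $\rho(J)>1$. Let $i_\Delta$ be the diagonal embedding, and let $X'=X-i_\Delta^{-1}(|Z|)$. Write $Z_*x$ and $Z^*y$ for the restrictions of $Z$ to $x\times X$ and $X\times y$, and put
\[
D(b,z)=i_\Delta^*Z-Z_*b-Z^*z .
\]
This has degree zero by (Z1). We call $z$ \emph{admissible} if $|Z|$ contains none of the points $(b,b)$, $(b,z)$, $(z,z)$. This excludes finitely many $z$, and it ensures that $D(b,z)$ is disjoint from $b$ and $z$. For admissible $z\in X(K_v)$, set
\[
F_v(z)=h_v(z-b,D(b,z)).
\]
Any point becomes admissible after replacing $Z$ by a linearly equivalent divisor. We will see that such a replacement does not change $F_v$, which is therefore defined on all of $X(K_v)$.

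\begin{Theorem}[Balakrishnan--Dogra {\cite[Theorem 1.2]{BD}}]\label{thm:main}
Let $X$, $b$ and $Z$ be as above.\\
(i): For $v\nmid p$, the function $F_v$ takes finitely many values on $X(K_v)$. It is identically zero if $X$ has potential good reduction at $v$.\\
(ii): Suppose that $r=g$, that $\rho(J)>1$, and that the closure of $J(K)$ has finite index in $J(K_\fp)$. Let $\Omega$ be the finite set of values of $-\sum_{v\nmid p}F_v(z_v)$ for $(z_v)\in\prod_{v\nmid p}X'(K_v)$. Then there is a symmetric bilinear form $B$ on $H^0(X_{K_\fp},\Omega^1)^*$ such that the set of $z\in X(K_\fp)$ with
\begin{equation}\label{eq:main}
F_\fp(z)-B\bigl(\log_J(z-b),\log_J D(b,z)\bigr)\in\Omega
\end{equation}
is finite and contains $X(K_\fp)_2$.
\end{Theorem}

\begin{Remark}
In \cite{BD}, the theorem is stated for points of $X'$; that statement follows by restriction.
\end{Remark}

The original proof builds a mixed extension $A(b,z)$ from the enveloping algebra of the fundamental group. It deduces (i) from a theorem of Kim and Tamagawa \cite{KT}, and the finiteness in (ii) from nonabelian $p$-adic Hodge theory and Kim's density theorem \cite{Kim09}. Its longest step identifies $A(b,z)$ with the mixed extension of the pair $z-b$, $D(b,z)$. This uses Beilinson's cohomological description of path spaces and a diagram chase on $X\times X$.

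There are now other approaches. Edixhoven and Lido \cite{EL} lift $X$ to a pull-back of the Poincar\'e torsor, and Duque-Rosero, Hashimoto and Spelier \cite{DRHS} translate this into the language of heights. Besser, M\"uller and Srinivasan \cite{BMS} develop canonical $p$-adic adelic metrics and their curvature, and so reprove (i) and the finiteness in (ii). These methods bound the rational points without using the fundamental group, whereas Theorem \ref{thm:main} also bounds the possibly larger set $X(K_\fp)_2$. Betts \cite{Bet17,Bet25} relates fundamental groups of torus torsors over $J$ to local heights and, in rank zero, to the Chabauty--Kim set.

Our proof starts from a cancellation. If $N=\cO(Z)$, the fibre of $\cO(D(b,z))$ at $x$ is
\begin{equation}\label{eq:fibre}
N_{(x,x)}\otimes N_{(b,x)}^{-1}\otimes N_{(x,z)}^{-1},
\end{equation}
and this equals $N_{(b,z)}^{-1}$ both for $x=b$ and for $x=z$. Hence $D(b,z)$ defines a section, over the whole of $X$, of the family of generalised Jacobians with modulus $b+z$. The $p$-power division points of this section form a unipotent local system on $X$, whose stalks are the mixed extensions that define $F_v$ (Section \ref{sec:family}). The same cancellation on a regular model gives (i) (Section \ref{sec:away}). Twisting the local system by a Selmer class gives \eqref{eq:main} (Section \ref{sec:equations}), and there are no longer two mixed extensions to compare. For finiteness, we differentiate $F_\fp$. The derivative involves only single integrals, and their linear independence shows that the left side of \eqref{eq:main} is nowhere locally constant (Section \ref{sec:finite}).

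The inputs are standard facts about generalised Jacobians and about the $p$-adic height pairing of two divisors, recalled in Section \ref{sec:background}. Among them is Besser's comparison of the heights of Nekov\'a\v r and Coleman--Gross. We use no result of \cite{BD}, no iterated integrals, and no algebraic structure on the Selmer variety.

Several ideas are borrowed. Applying Nekov\'a\v r's height to the twist of a mixed extension by a Selmer class is the idea of \cite[\S5]{BD}. Our section is a form of the Edixhoven--Lido lift, and Edixhoven described Ribet sections through generalised Jacobians of nodal curves in the appendix to \cite{Ber}. Intersection theory is applied to these local heights in \cite{EL,DRHS}, and finer descriptions of $F_v$ for $v\nmid p$ are given in \cite{BeD,BMS}. Detecting nonconstancy by a cohomology class attached to the derivative parallels the use of curvature in \cite{BMS}. Lemma \ref{lem:ostrowski} is a classical argument, going back at least to Ostrowski \cite{Ost}.

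\section{Selmer varieties and $p$-adic heights}\label{sec:background}

In this section we fix definitions and state the results that we quote. Let $T$ consist of the primes of bad reduction and the primes above $p$. Let $G_T$ be the Galois group of the maximal extension of $K$ unramified outside $T$, and let $G_v$ be the absolute Galois group of $K_v$.

Put $V=V_pJ$, and write $\kappa$ for the Kummer maps of $J$. By \cite[\S3]{BK}, Kummer classes are crystalline above $p$, and $\log_J$ on $J(K_\fp)$ is the composite of $\kappa$ with an isomorphism $H^1_f(G_\fp,V)\simeq H^0(X_{K_\fp},\Omega^1)^*$.

\subsection{The set $X(K_\fp)_2$}
Let $U_2$ be the maximal two-step nilpotent quotient of the $\Q_p$-unipotent \'etale fundamental group of $\overline{X}$ at $b$. Its abelianisation is $V$. For $z\in X(K_v)$, choose an \'etale path $\gamma$ from $b$ to $z$, and let $j_v(z)\in H^1(G_v,U_2)$ be the class of the cocycle $\sigma\mapsto\gamma^{-1}\sigma(\gamma)$. As in \cite[\S2]{BD}, we identify cohomology varieties with their sets of $\Q_p$-points.

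\begin{Definition}\label{def:selmer}
The set $\Sel(U_2)$ consists of the classes $c\in H^1(G_T,U_2)$ such that
\begin{enumerate}
\item $\loc_vc\in j_v(X(K_v))$ for all $v\nmid p$;
\item $\loc_vc$ is crystalline, that is, trivial in $H^1(G_v,U_2(B_{\mathrm{cr}}))$, for all $v\mid p$;
\item the image $\overline{c}$ of $c$ in $H^1(G_T,V)$ lies in $\kappa(J(K)\otimes\Q_p)$.
\end{enumerate}
We put $X(K_\fp)_2=j_\fp^{-1}(\loc_\fp\Sel(U_2))$.
\end{Definition}

\subsection{Heights of mixed extensions}
A \emph{mixed extension} is a Galois representation $E$ with a filtration $0\subset\Q_p(1)\subset E'\subset E$ and identifications $E'/\Q_p(1)=V$ and $E/E'=\Q_p$. Using the Weil pairing, both $E/\Q_p(1)$ and $(E')^*(1)$ are extensions of $\Q_p$ by $V$. We call their classes $e_1(E)$ and $e_2(E)$, and always assume that these are crystalline above $p$. Nekov\'a\v r attaches a number $h_v(E)\in\Q_p$ to each isomorphism class of mixed extensions of $G_v$, with the following properties (\cite{Nek}; see also \cite[\S\S3--4]{Bes04}).
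\begin{itemize}
\item[(H1)] There is a symmetric bilinear form $h$ on $H^1_f(G_T,V)$ such that $\sum_vh_v(E)=h(e_1(E),e_2(E))$ for every mixed extension $E$ of $G_T$.
\item[(H2)] We have $h_v(E)=0$ if $\Q_p(1)$ is a direct summand of $E$. The same holds if $v\mid p$, the character $\chi_v$ is unramified, and $E$ is crystalline.
\end{itemize}

\subsection{Heights of divisors}
Let $D_1,D_2$ be divisors of degree zero on $X_{K_v}$ with disjoint supports. They determine a mixed extension $H(D_1,D_2)$ with $e_i=\kappa(D_i)$, a subquotient of $H^1_{\text{\'et}}(\overline{X}-|D_1|;|D_2|)(1)$ \cite[\S5.6]{Nek}. By definition, $h_v(D_1,D_2)=h_v(H(D_1,D_2))$. This pairing is symmetric and bi-additive. We need three facts about it.
\begin{itemize}
\item[(H3)] Suppose $z\neq b$, and let $\cG_z$ be the generalised Jacobian with modulus $b+z$. Then $H(D,z-b)$ is the extension of $\Q_p$ by $V_p\cG_z$ given by the Kummer class of the point of $\cG_z$ defined by $D$. (See \cite[\S5]{Bes04}. To check this one may assume, as there, that $D$ is split, because restriction to a finite extension is injective on $H^1$.)
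\item[(H4)] For $v\nmid p$, the height $h_v(D_1,D_2)$ is a fixed multiple of the N\'eron symbol $(\mathcal{D}_1+\Phi).\mathcal{D}_2$ \cite[Proposition 3.2]{Bes04}. Here $\mathcal{D}_i$ is any extension of $D_i$ to a proper regular model, and $\Phi$ is a vertical $\Q$-divisor such that $\mathcal{D}_1+\Phi$ is orthogonal to every component of the special fibre. A finite extension of $K_v$ multiplies the symbol by the ramification index \cite[III, \S5]{Lang}.
\item[(H5)] The height $h_\fp$ is that of Coleman and Gross \cite{CG}, by \cite[Theorem 3.3]{Bes04}.
\end{itemize}

We make (H5) explicit. The character $\chi_\fp$ is ramified, since otherwise $\chi$ would factor through the class group. After scaling $\chi$, we may thus assume that $\chi_\fp$ is a branch of the logarithm. Let $W\subset H^1_\dR(X_{K_\fp})$ be the chosen isotropic complement of the holomorphic forms. Then
\begin{equation}\label{eq:CG}
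h_\fp(D_1,D_2)=\int_{D_2}\xi_{D_1}.
\end{equation}
Here $\xi_D$ is the differential of the third kind with residue divisor $D$ such that $\Psi(\xi_D)\in W$, and $\Psi$ is the logarithm of the universal vector extension of $J$.

For $\eta$ of the second kind and $\nu$ regular at the poles of $\eta$, put
\[
\langle\nu,\eta\rangle=\sum_{P\text{ a pole of }\eta}\Res_P\Bigl(\nu\int\eta\Bigr).
\]
For holomorphic $\nu$, this is the cup product. For $\nu$ of the third kind with residue divisor $D$, the reciprocity law states that $\Psi(\nu)\cup[\eta]=\langle\nu,\eta\rangle+\int_D\eta$ (\cite[Proposition 4.10]{Bes00}; see \cite[\S2]{BB} for this form). Since $W$ is its own annihilator, we obtain
\begin{equation}\label{eq:normalise}
\langle\xi_D,\eta\rangle+\int_D\eta=0
\end{equation}
whenever $[\eta]\in W$ and $\eta$ is regular on $|D|$.

\section{Generalised Jacobians and mixed extensions}\label{sec:family}

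In this section we assemble the mixed extensions $H(D(b,z),z-b)$ into a local system on $X$.

\subsection{A section of the family of generalised Jacobians}
For a point $z$ of $X$, let $\cG_z$ be the group of isomorphism classes of pairs $(M,\phi)$, where $M$ is a line bundle of degree zero on $X$ and $\phi:M_b\to M_z$ is an isomorphism of fibres. For $z\neq b$ this is the generalised Jacobian with modulus $b+z$, and a divisor $D$ avoiding $b$ and $z$ defines the point $(\cO(D),1\mapsto1)$. For $z=b$ it is $\Gm\times J$.

These groups are the fibres of a semiabelian scheme over $X$,
\[
0\to\Gm\to\cG\to J\times X\to0 .
\]
As a scheme, $\cG$ is the $\Gm$-torsor of the universal line bundle on $X\times J$, normalised along $b\times J$. Under the autoduality of $J$, it is the extension classified by the Abel--Jacobi map $\iota:X\to J$, $z\mapsto[z-b]$. We choose the sign of the inclusion of $\Gm$ accordingly.

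Let $M^z$ be the line bundle on $X$ with fibres \eqref{eq:fibre}. At $x=b$ the first two factors cancel, and at $x=z$ the first and third cancel. This gives an isomorphism
\begin{equation}\label{eq:cancel}
\phi^z:(M^z)_b\simeq N_{(b,z)}^{-1}\simeq(M^z)_z .
\end{equation}
The construction makes sense for $z$ with values in any $K$-scheme. Hence $s(z)=(M^z,\phi^z)$ defines a section $s\in\cG(X)$, which depends only on the isomorphism class of $N$. It lies over the morphism
\[
\delta:X\to J,\qquad\delta(z)=[D(b,z)]=\delta(b)-Z^*\iota(z),
\]
and $s(b)=(1,\delta(b))$. If $z$ is admissible, the rational section $1$ of $N$ generates its fibres at $(b,b)$, $(b,z)$ and $(z,z)$, so that
\begin{equation}\label{eq:s}
s(z)=\bigl(\cO(D(b,z)),1\mapsto1\bigr).
\end{equation}

\subsection{The local system}
Let $a$ be a section of a semiabelian scheme $A$ over $X$ of constant toric rank. The Tate module of the $1$-motive $[\Z\to A]$, $1\mapsto a$, is the lisse sheaf
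\[
\cK(a)=\Q_p\otimes\varprojlim_n\ \{(m,x)\in\Z\times A:p^nx=ma\}/\Z(p^n,a)
\]
\cite[\S10.1]{Del}. It is an extension of $\Q_p$ by $V_pA$, and the class of its stalk at $z$ is the Kummer class of $a(z)$.

We put $\cE=\cK(s)$. This sheaf has a filtration whose graded pieces $\Q_p(1)$, $V$, $\Q_p$ are pulled back from $\Spec K$, so its stalks are mixed extensions. Moreover,
\begin{equation}\label{eq:pieces}
\cE/\Q_p(1)=\cK(\delta),\qquad(V_p\cG)^*(1)=\cK(\iota).
\end{equation}
The first identity holds by construction, and the second is Cartier duality \cite[\S10.2]{Del}. The formula for $s(b)$ gives
\begin{equation}\label{eq:base}
\cE_b=\Q_p(1)\oplus\cK(\delta)_b .
\end{equation}
In particular, $\cE_b$ is a representation of $G_T$ which is crystalline above $p$.

\begin{Lemma}\label{lem:stalk}
For every prime $v$ and every admissible $z\in X(K_v)$, we have $h_v(\cE_z)=h_v(z-b,D(b,z))$.
\end{Lemma}
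\begin{proof}
If $z\neq b$, then $\cE_z\simeq H(D(b,z),z-b)$ by \eqref{eq:s} and (H3), and $h_v$ is symmetric. If $z=b$, both sides vanish, by \eqref{eq:base} and (H2).
\end{proof}

Since $\cE$ depends only on $N$, this justifies the definition of $F_v$ in the introduction, and $F_v(z)=h_v(\cE_z)$ for all $z\in X(K_v)$.

\section{Local heights away from $p$}\label{sec:away}

Let $v\nmid p$. Let $\cX$ be a proper regular model of $X$ over $\cO_v$, with smooth locus $\cX^\circ$. Each $z\in X(K_v)$ extends to a section $\overline{z}$ of $\cX^\circ$.

\begin{Proposition}\label{prop:away}
The value $F_v(z)$ depends only on the reduction of $z$ in the special fibre of $\cX$. It is zero if $X$ has potential good reduction at $v$.
\end{Proposition}
\begin{proof}
The scheme $\cX\times_{\cO_v}\cX^\circ$ is regular, so $N$ extends to a line bundle $\mathcal{N}$ on it. The line bundle on $\cX^\circ$ with fibres $\mathcal{N}_{(x,x)}\otimes\mathcal{N}_{(\overline{b},x)}^{-1}$ extends in turn to a line bundle $\mathcal{L}$ on $\cX$. Then
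\[
\mathcal{M}^z=\mathcal{L}\otimes(\mathrm{id}\times\overline{z})^*\mathcal{N}^{-1}
\]
is an extension of $M^z$ to $\cX$. The cancellation \eqref{eq:cancel} extends $\phi^z$ to an isomorphism $\overline{b}{}^*\mathcal{M}^z\simeq\overline{z}^*\mathcal{M}^z$ over $\cO_v$.

Given $z$, move $Z$ so that $z$ is admissible, and let $\mathcal{D}$ be the divisor on $\cX$ of the rational section $1$ of $\mathcal{M}^z$. It extends $D(b,z)$. Since $\phi^z$ sends $1$ to $1$, we have $\overline{b}.\mathcal{D}=\overline{z}.\mathcal{D}$. The N\'eron symbol of $z-b$ and $D(b,z)$ is therefore
\[
(\overline{z}-\overline{b}+\Phi).\mathcal{D}=\Phi.\mathcal{D}=\Phi.\mathcal{M}^z .
\]
The vertical divisor $\Phi$ can be chosen to depend only on the reduction of $z$, and the restriction of $\mathcal{M}^z$ to the special fibre depends only on that reduction. The first claim now follows from (H4).

If $X$ has potential good reduction, make the same computation on a smooth model over a finite extension of $K_v$. There we may take $\Phi=0$.
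\end{proof}

\section{Equations for $X(K_\fp)_2$}\label{sec:equations}

We now assume the hypotheses of Theorem \ref{thm:main}(ii). They imply that $\log_J:J(K)\otimes\Q_p\to H^0(X_{K_\fp},\Omega^1)^*$ is a surjection between spaces of dimension $g$, hence an isomorphism. We may therefore define a symmetric bilinear form $B$ by
\begin{equation}\label{eq:B}
B(\log_Jx_1,\log_Jx_2)=h(\kappa(x_1),\kappa(x_2)),\qquad x_1,x_2\in J(K)\otimes\Q_p .
\end{equation}

\begin{Proposition}\label{prop:selmer}
For each $z\in X(K_\fp)_2$, there are points $z_v\in X(K_v)$, for $v\nmid p$, such that
\[
F_\fp(z)+\sum_{v\nmid p}F_v(z_v)=B\bigl(\log_J(z-b),\log_JD(b,z)\bigr).
\]
\end{Proposition}
\begin{proof}
The group $\pi_1^{\text{\'et}}(\overline{X},b)$ acts trivially on the three graded pieces of $\cE_b$. Its action thus factors through a Galois-equivariant homomorphism $\mu:U_2\to\GL(\cE_b)$. For a cocycle $c$ with values in $U_2$, let $\cE_b^{(c)}$ be the mixed extension obtained from $\cE_b$ by letting $\sigma$ act as $\mu(c(\sigma))\circ\sigma$. Up to isomorphism, it depends only on the class of $c$. If $\gamma$ is a path from $b$ to $y\in X(K_v)$, then $\sigma(\gamma e)=\gamma\cdot\gamma^{-1}\sigma(\gamma)\cdot\sigma(e)$ for $e\in\cE_b$. So transport along $\gamma$ is an isomorphism
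\begin{equation}\label{eq:transport}
\cE_b^{(j_v(y))}\simeq\cE_y .
\end{equation}

Choose $c\in\Sel(U_2)$ with $\loc_\fp c=j_\fp(z)$, and points $z_v$ with $\loc_vc=j_v(z_v)$ for $v\nmid p$. Put $E=\cE_b^{(c)}$. We compute its height locally and globally.

Above $p$, the class $c$ becomes trivial over $B_{\mathrm{cr}}$, so $E\otimes B_{\mathrm{cr}}\simeq\cE_b\otimes B_{\mathrm{cr}}$ and $E$ is crystalline. If $K\neq\Q$, it follows from (H2) that $h_{\overline{\fp}}(E)=0$. By \eqref{eq:transport}, $h_\fp(E)=F_\fp(z)$ and $h_v(E)=F_v(z_v)$ for $v\nmid p$. Hence $\sum_vh_v(E)$ is the left side of the asserted formula.

The monodromy of $\cK(\iota)$ is the abelianisation map $U_2\to V$, and that of $\cK(\delta)$ is its composite with $-Z^*$. So \eqref{eq:pieces} gives
\[
e_1(E)=\kappa(\delta(b))-Z^*\overline{c},\qquad e_2(E)=\overline{c}.
\]
By Definition \ref{def:selmer}(3), we can write $e_i(E)=\kappa(x_i)$ with $x_i\in J(K)\otimes\Q_p$. Restricted to $G_\fp$, these classes are $e_1(\cE_z)=\kappa(D(b,z))$ and $e_2(\cE_z)=\kappa(z-b)$. Therefore $\log_Jx_1=\log_JD(b,z)$ and $\log_Jx_2=\log_J(z-b)$. By (H1) and \eqref{eq:B}, $\sum_vh_v(E)$ is also the right side.
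\end{proof}

\section{The local height at $\fp$}\label{sec:finite}

In this section $X$ is viewed over $k=K_\fp$, and $F=F_\fp$. We prove the following statement, which needs no hypothesis on the rank.

\begin{Proposition}\label{prop:finite}
Let $B$ be any bilinear form on $H^0(X,\Omega^1)^*$, and put $Q(z)=B(\log_J(z-b),\log_JD(b,z))$. Then $F-Q:X(k)\to k$ has finite fibres.
\end{Proposition}

We let $Z$ act on differentials in the usual way. On the normalisation of a component with projections $p_1,p_2$, we have $Z_*=p_{2*}p_1^*$ and $Z^*=p_{1*}p_2^*$; fibres of the projections act as zero. Then $\int_{Z^*D}\eta=\int_DZ_*\eta$, and $Z^*$ is adjoint to $Z_*$ for the cup product.

Exchanging the factors of $X\times X$ acts on $H^1\otimes H^1$ by $\alpha\otimes\beta\mapsto-\beta\otimes\alpha$. So (Z2) says that the sum of $Z$ and its transpose has nonzero component in $H^1\otimes H^1$, that is, $Z^*+Z_*\neq0$ in $\End(J)$. As we are in characteristic zero,
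\begin{equation}\label{eq:nonzero}
Z^*+Z_*\neq0\quad\text{on }H^0(X,\Omega^1).
\end{equation}

Fix $z_0\in X(k)$, and move $Z$ so that $z_0$ is admissible. Let $t\in k(X)$ be a local parameter at $z_0$. A differential $\eta$ of the second kind has a primitive $\int\eta\in k((t))$, well defined up to a constant. Let $\Omega_{k(X)}$ denote the space of rational differentials.

\subsection{The derivative of the local height}
Choose differentials of the second kind $\eta_1,\dots,\eta_g$ representing a basis of $W$. After adding exact forms, we may assume that their set of poles $S$ avoids $b$, $z_0$, $|i_\Delta^*Z|$, $|Z_*b|$, and all $x$ with $(x,z_0)\in|Z|$. Let $\omega_1,\dots,\omega_g$ be the basis of $H^0(X,\Omega^1)$ with $\langle\omega_i,\eta_j\rangle=\delta_{ij}$.

\begin{Lemma}\label{lem:derivative}
The function $F$ is analytic near $z_0$, and in $k((t))\,dt$ we have
\[
dF\equiv\sum_{i=1}^g\Bigl(\int Z_*\eta_i\Bigr)\omega_i+\sum_{i=1}^g\Bigl(\int\eta_i\Bigr)Z_*\omega_i\pmod{\Omega_{k(X)}}.
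\]
\end{Lemma}
\begin{proof}
For a divisor $D$ of degree zero avoiding $S$, let $\nu_D$ be the unique differential of the third kind with residue divisor $D$ such that $\langle\nu_D,\eta_i\rangle=0$ for all $i$. By \eqref{eq:normalise},
\begin{equation}\label{eq:xi}
\xi_D=\nu_D-\sum_i\Bigl(\int_D\eta_i\Bigr)\omega_i .
\end{equation}

The forms $\nu_D$ are defined by linear algebra, so they can be constructed over any extension of $k$. Moreover, $\nu_{z-b}(x)$ is a rational function of $(x,z)$, regular wherever $z\notin S$ and $x\neq z,b$. To see this, take any point $a\notin S$. For $z\notin S\cup\{a\}$, the spaces $H^0(X,\Omega^1(z+a))$ form a vector bundle of rank $g+1$, on which $\Res_z$ and the $\langle\cdot,\eta_i\rangle$ are coordinates. So $\nu_{z-a}$ is a regular section of this bundle, and $\nu_{z-b}=\nu_{z-a}+\nu_{a-b}$.

Now let $y$ and $z$ lie in a small disc around $z_0$. Then $(b,z)$ and $(y,z)$ do not lie in $|Z|$ for any such $y,z$, and the divisors below avoid $S$. Since $D(b,z)-D(b,y)=-Z^*(z-y)$, bi-additivity, symmetry and \eqref{eq:CG} give
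\begin{align*}
F(z)-F(y)&=h_\fp(z-y,D(b,y))-h_\fp(z-b,Z^*(z-y))\\
&=\int_y^z\bigl(\xi_{D(b,y)}-Z_*\xi_{z-b}\bigr).
\end{align*}
Fix $y$. Because $(b,y),(y,y)\notin|Z|$, the form $\xi_{D(b,y)}$ is regular at $y$, and $(Z_*\nu_{z-b})(x)$ is regular at $(x,z)=(y,y)$. By \eqref{eq:xi}, the integrand is thus a convergent power series in $z$ and the variable of integration $x$, near $(y,y)$. Integrating term by term shows that $F$ is analytic near $y$, with
\[
dF|_y=\bigl(\xi_{D(b,y)}-Z_*\xi_{y-b}\bigr)\big|_y .
\]
Substituting \eqref{eq:xi}, we find
\[
dF|_y=\bigl(\nu_{D(b,y)}-Z_*\nu_{y-b}\bigr)\big|_y-\sum_i\Bigl(\int_{D(b,y)}\eta_i\Bigr)\omega_i|_y+\sum_i\Bigl(\int_b^y\eta_i\Bigr)(Z_*\omega_i)|_y .
\]
For all but finitely many $y$, the first term is the value at $y$ of a fixed rational differential, namely the one obtained by taking $y$ to be the generic point of $X$. Finally, $\int_{D(b,y)}\eta_i$ differs from $-\int_{z_0}^yZ_*\eta_i$ by a constant, and $\int_b^y\eta_i$ differs from $\int_{z_0}^y\eta_i$ by a constant.
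\end{proof}

\subsection{Finiteness}

\begin{Lemma}\label{lem:ostrowski}
The map
\[
H^1_\dR(X)\otimes_k\Omega_{k(X)}\to k((t))\,dt\big/\Omega_{k(X)},\qquad[\eta]\otimes\omega\mapsto\Bigl(\int\eta\Bigr)\omega,
\]
is injective.
\end{Lemma}
\begin{proof}
Let $\alpha_1,\dots,\alpha_{2g}$ be differentials of the second kind representing a basis of $H^1_\dR(X)$. Suppose that $\sum_jf_j\int\alpha_j\in k(X)$, with $f_j\in k(X)$ not all zero. Choose such a relation with as few nonzero $f_j$ as possible, and scale it so that one of them is $1$. Differentiating gives the shorter relation $\sum_j(df_j/dt)\int\alpha_j\in k(X)$, so all the $f_j$ are constant. But then $\sum_jf_j\alpha_j$ is exact, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Both $\log_J(z-b)$ and $\log_JD(b,z)$ are affine-linear in the integrals $\int_{z_0}^z\omega_i$. Hence $Q$ is analytic near $z_0$, and $dQ\equiv\sum_{i,j}c_{ij}(\int\omega_i)\omega_j$ modulo $\Omega_{k(X)}$, for some $c_{ij}\in k$.

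Suppose that $F-Q$ is constant near $z_0$. By Lemmas \ref{lem:derivative} and \ref{lem:ostrowski},
\[
\sum_i[Z_*\eta_i]\otimes\omega_i+\sum_i[\eta_i]\otimes Z_*\omega_i=\sum_{i,j}c_{ij}[\omega_i]\otimes\omega_j .
\]
Pair the first tensor factor with a holomorphic form $\omega$. The right side gives zero, and the left side gives
\[
\sum_i\langle Z^*\omega,\eta_i\rangle\,\omega_i+Z_*\sum_i\langle\omega,\eta_i\rangle\,\omega_i=Z^*\omega+Z_*\omega .
\]
As $\omega$ is arbitrary, this contradicts \eqref{eq:nonzero}.

Thus, near every point of $X(k)$, the function $F-Q$ is a nonconstant convergent power series in one variable. Its fibres are closed and discrete in the compact space $X(k)$, hence finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Proposition \ref{prop:away}, since the special fibre of $\cX$ has finitely many points over the residue field. In particular, $\Omega$ is finite.

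By Hensel's lemma, each residue disc of $\cX^\circ$ is infinite, and so contains admissible points. Hence every value of $F_v$ on $X(K_v)$ is attained at an admissible point, and such points lie in $X'(K_v)$. With $B$ as in \eqref{eq:B}, Proposition \ref{prop:selmer} now shows that \eqref{eq:main} holds on $X(K_\fp)_2$. By Proposition \ref{prop:finite}, it has finitely many solutions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
J.~S. Balakrishnan and A.~Besser, \emph{Computing local $p$-adic height pairings on hyperelliptic curves}, IMRN \textbf{2012} (2012), no.~11, 2405--2444.

\bibitem{BBM}
J.~S. Balakrishnan, A.~Besser, and J.~S. M\"uller, \emph{Quadratic Chabauty: $p$-adic height pairings and integral points on hyperelliptic curves}, J. Reine Angew. Math. \textbf{720} (2016), 51--79.

\bibitem{BD}
J.~S. Balakrishnan and N.~Dogra, \emph{Quadratic Chabauty and rational points I: $p$-adic heights}, with an appendix by J.~S. M\"uller, Duke Math. J. \textbf{167} (2018), 1981--2038; arXiv:1601.00388.

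\bibitem{Ber}
D.~Bertrand, \emph{Special points and Poincar\'e bi-extensions}, with an appendix by B.~Edixhoven, arXiv:1104.5178.

\bibitem{Bes00}
A.~Besser, \emph{Syntomic regulators and $p$-adic integration II: $K_2$ of curves}, Israel J. Math. \textbf{120} (2000), 335--359.

\bibitem{Bes04}
A.~Besser, \emph{The $p$-adic height pairings of Coleman--Gross and of Nekov\'a\v r}, Number Theory, CRM Proc. Lecture Notes, vol.~36, Amer. Math. Soc., 2004, pp.~13--25. Numbering as in arXiv:math/0209006.

\bibitem{BMS}
A.~Besser, J.~S. M\"uller, and P.~Srinivasan, \emph{$p$-adic adelic metrics and Quadratic Chabauty I}, arXiv:2112.03873.

\bibitem{Bet17}
L.~A. Betts, \emph{The motivic anabelian geometry of local heights on abelian varieties}, arXiv:1706.04850.

\bibitem{Bet25}
L.~A. Betts, \emph{On a non-abelian analogue of a conjecture of Michael Stoll}, arXiv:2508.19947.

\bibitem{BeD}
L.~A. Betts and N.~Dogra, \emph{The local theory of unipotent Kummer maps and refined Selmer schemes}, arXiv:1909.05734.

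\bibitem{BK}
S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, pp.~333--400.

\bibitem{Cha}
C.~Chabauty, \emph{Sur les points rationnels des courbes alg\'ebriques de genre sup\'erieur \`a l'unit\'e}, C. R. Acad. Sci. Paris \textbf{212} (1941), 882--885.

\bibitem{Col}
R.~F. Coleman, \emph{Effective Chabauty}, Duke Math. J. \textbf{52} (1985), 765--770.

\bibitem{CG}
R.~F. Coleman and B.~H. Gross, \emph{$p$-adic heights on curves}, Algebraic Number Theory, Adv. Stud. Pure Math., vol.~17, 1989, pp.~73--81.

\bibitem{Del}
P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{DRHS}
J.~Duque-Rosero, S.~Hashimoto, and P.~Spelier, \emph{Geometric quadratic Chabauty and $p$-adic heights}, Expo. Math. \textbf{41} (2023); arXiv:2207.10389.

\bibitem{EL}
B.~Edixhoven and G.~Lido, \emph{Geometric quadratic Chabauty}, J. Inst. Math. Jussieu \textbf{22} (2023), 279--333.

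\bibitem{Fal}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Kim05}
M.~Kim, \emph{The motivic fundamental group of $\mathbf{P}^1\setminus\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math. \textbf{161} (2005), 629--656.

\bibitem{Kim09}
M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 89--133.

\bibitem{KT}
M.~Kim and A.~Tamagawa, \emph{The $l$-component of the unipotent Albanese map}, Math. Ann. \textbf{340} (2008), 223--235.

\bibitem{Lang}
S.~Lang, \emph{Introduction to Arakelov theory}, Springer-Verlag, 1988.

\bibitem{Nek}
J.~Nekov\'a\v r, \emph{On $p$-adic height pairings}, S\'eminaire de Th\'eorie des Nombres, Paris, 1990--91, Birkh\"auser, 1993, pp.~127--202.

\bibitem{Ost}
A.~Ostrowski, \emph{Sur les relations alg\'ebriques entre les int\'egrales ind\'efinies}, Acta Math. \textbf{78} (1946), 315--318.

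\end{thebibliography}

\end{document}
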